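\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\ina}{\mathsf{in}\,}
\newcommand{\out}{\mathsf{out}\,}
\newcommand{\open}{\mathsf{open}\,}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\msg}[1]{\langle #1\rangle}
\newcommand{\rep}{\mathord{!}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Red}{\Longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\occ}{\mbox{\copyright}}
\newcommand{\sw}{\mathsf{some}\,}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
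\newcommand{\ALs}{\mathrm{AL}^{+}}
\newcommand{\IF}{\mathrm{MA_{IF}}}
\newcommand{\LB}{\mathrm{MA_{LB}}}
\newcommand{\LN}{\mathrm{MA_{LN}}}

\title{On Characteristic Formulas in the Ambient Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirschkoff, Lozes and Sangiorgi showed that the image-finite processes of Mobile Ambients have characteristic formulas in the Ambient Logic. We study what happens on the whole calculus.

We prove that a process has a characteristic formula if and only if formulas of bounded size, evaluated next to arbitrary observers, separate it from all inequivalent processes. We derive characteristic formulas for a subcalculus that strictly contains the image-finite one and allows infinite reduction loops. We then show that some processes have no characteristic formula: each of the three bounds that define the subcalculus is needed. Finally, having a characteristic formula is a $\Sigma^0_2$-hard property.
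\end{abstract}

\tableofcontents

\section{Introduction}

The Ambient Logic, AL, of Cardelli and Gordon \cite{CG00} describes the shape and the evolution of processes in the calculus of Mobile Ambients, MA \cite{CG98}. A \emph{characteristic formula} for a process $P$ is a formula whose models are exactly the processes logically equivalent to $P$. AL has neither fixed points nor infinite conjunctions, whereas replication gives processes infinitely many states. Nevertheless, Hirschkoff, Lozes and Sangiorgi \cite{HLS06} constructed a characteristic formula for every process in $\IF$, the subcalculus in which the continuation of each guard has finitely many derivatives up to equivalence.

Their formula for a guarded process lists these derivatives. It is therefore unavailable for a process as simple as
\[
\open n.\big(\rep a[\nil]\mid \rep\open a.b[\nil]\mid \rep\open b.\nil\big),
\]
whose continuation creates any number of ambients $b$ and can delete them again. In \cite{HLS08} the same authors characterised logical equivalence on the whole calculus, without image-finiteness. It is natural to expect that the hypothesis can also be removed from the construction of characteristic formulas. We show that it can be weakened a great deal, that it cannot be removed, and we give the exact condition that replaces it.

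The exact condition is stated with tests. A test consists of an observer $R$ and a formula $\A$, and $P$ passes it if $P\mid R$ satisfies $\A$. We prove that $P$ has a characteristic formula if and only if tests with formulas of bounded size separate $P$ from every inequivalent process (Theorem~\ref{t:tests}). The observers are unrestricted and may depend on the other process. Infinitely many experiments can thus be merged into a single formula.

We use this criterion to obtain an explicit class. For a guarded process, what matters is its \emph{loop}: the derivatives of the continuation from which the continuation can be reached again. We allow loops to be infinite, and only ask for a bound on three quantities in them: the nesting of ambients, the finite multiplicities of inputs, and the finite multiplicities of prefixes that contain a replication. Every process in the resulting subcalculus $\LB$ has a characteristic formula (Theorem~\ref{t:main}). The subcalculus contains $\IF$ and the process displayed above. If the logic includes the \emph{somewhere} connective of \cite{CG00}, the bound on nesting is not needed.

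None of the three bounds can be dropped. For each of them we give a process that respects the other two and has no characteristic formula (Theorem~\ref{t:neg}). Each example is one prefix in front of an image-finite process. The example for nesting does have a characteristic formula once \emph{somewhere} is added. Lastly, the set of processes with a characteristic formula is neither recursively enumerable nor co-recursively enumerable (Theorem~\ref{t:undec}), so no decidable condition describes it. Our positive results are existence results: we make no claim that the formulas can be computed from the processes.

\paragraph{Structure of the paper.}
Section~\ref{s:back} fixes the notation and states the known results that we use. Section~\ref{s:forms} defines formulas for replication and for loops. The criterion is proved in Section~\ref{s:tests} and applied to $\LB$ in Section~\ref{s:lb}. Section~\ref{s:neg} contains the negative results.

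\paragraph{Related work.}
To our knowledge, $\IF$ is the largest class for which characteristic formulas were known. Beyond it, \cite{HLS08} gives \emph{local} characteristic formulas, which are correct on processes whose guarded subterms come from a given finite set. That paper also relates logical equivalence to reduction loops, and uses the fact that derivatives are assembled from finitely many subterms. We rely on both ideas. Observing guards through adjuncts, and replication through persistence, goes back to \cite{San01,HLS06}; Caires and Lozes \cite{CL06} use auxiliary parallel components to store information during the evaluation of a formula. Tests are in the style of De Nicola and Hennessy \cite{DH84}.

Our counterexamples use games of the kind known for static spatial logics \cite{CCG05,DGG04}. They exploit two familiar behavioural laws: a forwarder $(x)\msg{x}$ is invisible \cite{ACS98}, and two equal capabilities behave alike in parallel and in sequence (see \cite{San01,HLS08}). Testing for zero by absorption into a replication follows Boneva and Talbot \cite{BT05}.

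\section{Background}\label{s:back}

\subsection{Mobile Ambients}

We use the calculus of \cite{HLS06}, which has no restriction and communicates names only. With $\eta$ a name or a variable,
\[
P::=\nil \ \Big|\ P\mid P\ \Big|\ \rep P\ \Big|\ \eta[P]\ \Big|\ \capa.P\ \Big|\ (x)P\ \Big|\ \msg{\eta},
\qquad
\capa::=\ina\eta\ \Big|\ \out\eta\ \Big|\ \open\eta .
\]
Processes are closed unless we speak of subterms. Structural congruence $\equiv$ makes parallel composition a commutative monoid with unit $\nil$, and includes $\rep P\equiv\rep P\mid P$, $\rep\nil\equiv\nil$, $\rep(P\mid Q)\equiv\rep P\mid\rep Q$ and $\rep\rep P\equiv\rep P$. Reduction $\red$ is generated by
\begin{align*}
\open n.P\mid n[Q]&\red P\mid Q, & m[\ina n.P\mid Q]\mid n[R]&\red n[m[P\mid Q]\mid R],\\
\msg n\mid (x)P&\red P\{n/x\}, & n[m[\out n.P\mid Q]\mid R]&\red m[P\mid Q]\mid n[R],
\end{align*}
and is closed under $\equiv$, parallel composition and ambients. Its reflexive transitive closure is $\Red$. Every reduction can be performed by unfolding some replications and contracting a redex. A process is \emph{finite} if it is congruent to one without replication.

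Ambients, prefixes $\capa.P$, inputs $(x)P$ and messages are the \emph{single} processes. A \emph{thread} is a single process that is not an ambient. It is \emph{guarded} if it is a prefix or an input; its \emph{guard} is then $\capa$ or $(x)$. We write $S^e$ for $e$ parallel copies of $S$, with $S^\infty=\rep S$. Up to $\equiv$, a process is in a unique way a finite product of powers of distinct single processes, its \emph{components} (see \cite{Dal00}). Splitting a process in two amounts to splitting these exponents.

The \emph{locations} of $P$ are $P$ itself and the locations of $P'$, for each component $n[P']$ of $P$. The \emph{threads of $P$} are the threads that are components of its locations. The \emph{depth} of $P$ is the maximal nesting of ambients outside guards. Its \emph{guard depth} is the maximal nesting of guards. Its \emph{height} is the maximal number of guards, ambients and messages on a branch of its syntax tree.

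\subsection{The Ambient Logic}

Besides $\top$, $\neg$, $\vee$ and quantification $\forall x$ over names, AL has the following connectives.
\[
\begin{array}{lcl}
P\models\nil&\text{iff}&P\equiv\nil\\
P\models n[\A]&\text{iff}&P\equiv n[P']\text{ with }P'\models\A\\
P\models\A\mid\B&\text{iff}&P\equiv P_1\mid P_2\text{ with }P_1\models\A\text{ and }P_2\models\B\\
P\models\Diamond\A&\text{iff}&P\Red P'\text{ with }P'\models\A\\
P\models\A@n&\text{iff}&n[P]\models\A\\
P\models\A\triangleright\B&\text{iff}&P\mid R\models\B\text{ for all }R\models\A
\end{array}
\]
The logic $\ALs$ adds the \emph{somewhere} connective: $P\models\sw\A$ iff some location of $P$ satisfies $\A$. Satisfaction is invariant under permutations of names. The \emph{size} of a formula is its number of connectives, constants included.

We write $\A\blacktriangleright\B$ for $\neg(\A\triangleright\neg\B)$. The following are definable in AL \cite[Sections 3 and 4.2]{HLS06}:
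\begin{itemize}
\item equality of names, and $\A^\omega$, which says that every component satisfies $\A$;
\item for each capability $\capa$, being of the form $\capa.P$;
\item being an input ($\fm{Input}$), being a message ($\fm{Msg}$), and being the message $\msg n$ ($\F_{\msg n}$);
\item the formula $\occ n$, which says that the name $n$ occurs in the process.
\end{itemize}

\subsection{Logical equivalence}

We write $P\simeq Q$ if $P$ and $Q$ satisfy the same formulas of AL. Equivalent processes contain the same names, by $\occ n$. The \emph{multiplicity} of a single process $S$ in $P$ is the sum of the exponents of the components of $P$ that are equivalent to $S$.

Given a guarded thread $G$ and a fresh name $w$, we define its \emph{body} and two contexts $D$ and $E$.
\[
\begin{array}{c|c|c|c}
G&\text{body}&D(\cdot)&E(\cdot)\\\hline
\open n.P&P&n[w[\nil]]\mid\cdot&w[\nil]\mid\cdot\\
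\ina n.P&P&w[\cdot]\mid n[\nil]&n[w[\cdot]]\\
\out n.P&P&n[w[\cdot]]&w[\cdot]\mid n[\nil]\\
(x)P&P\{w/x\}&\msg w\mid\cdot&\cdot
\end{array}
\]
The only reduction of $D(G)$ leads to $E(P)$, where $P$ is the body. We write $X\leadsto X'$, and call $X'$ a \emph{derivative} of $X$, if $E(X)\Red E(X')$. For $\open n$ and for inputs this is just $X\Red X'$. For $\ina n$ and $\out n$, reductions may be interleaved with round trips out of and into $n$; this is the \emph{stuttering} of \cite{HLS06}. We say that $G$ \emph{yields} $X$ if $D(G)\Red E(X')$ for some $X'\simeq X$.

The contexts $D$ and $E$ can be read as formulas. Using $@$ and $\triangleright$ we thus obtain a formula $\langle D,E\rangle\A$ such that
\[
X\models\langle D,E\rangle\A\quad\text{iff}\quad D(X)\Red E(X')\text{ for some }X'\models\A .
\]
We use this notation for other contexts of the same kind too.

Logical equivalence coincides with intensional bisimilarity \cite{HLS08}. The properties of that relation \cite[Section 5.1]{HLS06}, \cite{HLS08} read as follows in our notation.

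\begin{theorem}[Hirschkoff, Lozes, Sangiorgi]\label{t:known}\mbox{}
\begin{enumerate}
\item Parallel composition, replication and ambients preserve $\simeq$. If $P\simeq Q$ and $P\Red P'$, then $Q\Red Q'$ for some $Q'\simeq P'$.
\item $P\simeq Q$ iff every single process has the same multiplicity in $P$ and in $Q$. Equivalent single processes are equal messages, or threads with the same guard, or ambients with the same name and equivalent contents.
\item Two threads with the same guard are equivalent iff each yields the body of the other, where $w$ is fresh for both.
\end{enumerate}
\end{theorem}

For inputs, the bisimulation clause behind (3) ranges over all names in place of $w$. One fresh name suffices because $\simeq$ is closed under substitutions of names for names. Since substitutions preserve reductions, this closure follows from (2) and that clause by induction on the sum of the two guard depths.

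\begin{lemma}\label{l:game}
Let $(\mathcal R_d)_{d\ge0}$ be symmetric relations, closed under $\equiv$, such that $X\R_{d+1}Y$ implies:
\begin{enumerate}
\item[(a)] $(X\mid Z)\R_d(Y\mid Z)$ and $n[X]\R_d n[Y]$, for all $Z$ and $n$;
\item[(b)] if $X\equiv\nil$ then $Y\equiv\nil$, and if $X\equiv n[X']$ then $Y\equiv n[Y']$ with $X'\R_dY'$;
\item[(c)] if $X\equiv X_1\mid X_2$ then $Y\equiv Y_1\mid Y_2$ with $X_i\R_dY_i$ for $i=1,2$;
\item[(d)] if $X\Red X'$ then $Y\Red Y'$ with $X'\R_dY'$.
\end{enumerate}
Then $\mathcal R_d$-related processes agree on AL formulas of size at most $d$. The same holds for $\ALs$ if, moreover, each location of $X$ is $\mathcal R_d$-related to a location of $Y$.
\end{lemma}

\begin{proof}
By induction on $d$. For the Boolean connectives and the quantifier, use (a) with $Z=\nil$. Each other connective has its own clause.
\end{proof}

Taking every $\mathcal R_d$ to be $\simeq$ shows that $\ALs$ induces the same equivalence as AL. In either logic, a formula is therefore characteristic for $P$ as soon as $P$ satisfies it and all its models are equivalent to $P$. We write $\F_P$ for such a formula. Sections~\ref{s:forms} and~\ref{s:tests} apply to each of the two logics.

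\section{Formulas for persistence and for loops}\label{s:forms}

\subsection{Persistence}

We first reduce the problem to guarded threads.

\begin{lemma}\label{l:comp}
If all guarded threads of $P$ have characteristic formulas, then so does $P$.
\end{lemma}

\begin{proof}
Messages and $\nil$ have characteristic formulas, and we can take $\F_{X\mid Y}=\F_X\mid\F_Y$ and $\F_{n[X]}=n[\F_X]$. It remains to treat $\rep S$, where $S$ is single and has a characteristic formula $\F$. We may assume that $S$ has least height in its equivalence class. With $w$ fresh, let
\[
\F_{\rep S}=\F^\omega\wedge\Big(\neg\occ w\triangleright\big(\big(\neg\occ w\triangleright\neg\Diamond(w[\neg(\F\mid\top)]\mid\top)\big)@w\big)\Big).
\]
The models of $\F^\omega$ are, up to $\simeq$, the processes $S^e$. The second conjunct says that, for all $R_1,R_2$ without $w$, the ambient $w$ in $w[S^e\mid R_1]\mid R_2$ always retains a component equivalent to $S$.

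If $e=\infty$ this is true, because $w$ is never opened and $\rep S$ stays in it. If $e$ is finite, we consume the outermost constructor of every copy of $S$. For $S$ of the form
\[
n[Y],\quad \open n.Y,\quad \msg n,\quad (x)Y,\quad \ina n.Y,\quad \out n.Y,
\]
let $R_1$ consist of $e$ copies of, respectively,
\[
\open n.\nil,\quad n[\nil],\quad (x)\nil,\quad \msg n,\quad \out n.\nil,\quad \ina n.\nil,
\]
where $n\ne w$, and let $R_2=n[\nil]$. After all of $R_1$ has been used on the copies of $S$, every component in $w$ has smaller height than $S$. None is equivalent to $S$, so the second conjunct fails.
\end{proof}

\subsection{Loops}

\begin{definition}
The \emph{loop} of a guarded thread $G$ with body $P$ is
\[
\Loop(G)=\{X : P\leadsto X\leadsto P'\text{ for some }P'\simeq P\}.
\]
\end{definition}

The loop contains $P$, and its members have smaller guard depth than $G$. The next lemma shows that derivatives outside the loop need not be described.

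\begin{lemma}\label{l:theta}
Let $G$ be a guarded thread whose body $P$ has a characteristic formula, and let $\mathcal S$ be a formula true of all members of $\Loop(G)$. There is a formula $\Theta$, true of $G$, with the following property. Every model of $\Theta$ that is not equivalent to $G$ is equivalent to a thread with the same guard as $G$, and without $w$, whose body satisfies $\mathcal S$ and is not yielded by $G$.
\end{lemma}

\begin{proof}
Let $\fm{Guard}$ say that a process is a thread with the guard of $G$. Let $\fm{Idle}$ be $\F_{\msg w}\mid(\fm{Input}\wedge\neg\occ w)$ if $G$ is an input, and $\neg\top$ otherwise. Put
\[
\Theta=\fm{Guard}\wedge\neg\occ w\wedge\langle D,E\rangle\F_P\wedge
\neg\langle D,E\rangle\big(\langle E,E\rangle\F_P\wedge\neg\mathcal S\wedge\neg\fm{Idle}\big).
\]
If $D(G)\Red E(X)$, then either $P\leadsto X$, or $G$ is an input and $X\equiv\msg w\mid G$. Hence $G\models\Theta$.

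Let $Q\not\simeq G$ be a model, chosen of least height in its class, and let $X$ be its body. We have $D(Q)\Red E(P')$ with $P'\simeq P$. By Theorem~\ref{t:known}(3), $G$ does not yield $X$.

This sequence of reductions is not empty. Otherwise $Q$ is an input and $P\simeq\msg w\mid Q\red X$, so $G$ yields $X$ by Theorem~\ref{t:known}(1). Hence $X\leadsto P'$, that is, $X\models\langle E,E\rangle\F_P$.

If $X\models\fm{Idle}$, then $Q\equiv(x)(\msg x\mid I)$ for a closed input $I$. Then $Q\simeq I$ by Theorem~\ref{t:known}(3), contrary to the choice of $Q$. The last conjunct of $\Theta$ now gives $X\models\mathcal S$.
\end{proof}

\begin{corollary}\label{c:finloop}
If $\Loop(G)$ is finite up to $\simeq$ and its members have characteristic formulas, then $G$ has one. In particular, every finite process has a characteristic formula.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the disjunction of these formulas. Since $G$ yields every model of $\mathcal S$, the formula $\Theta$ is characteristic. A finite process has finitely many derivatives, so the last claim follows by induction on guard depth, with Lemma~\ref{l:comp}.
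\end{proof}

\section{Characteristic formulas and tests}\label{s:tests}

\begin{definition}
A \emph{test} is a pair $(R,\A)$ of a process and a closed formula. Its \emph{size} is the size of $\A$. A process $P$ \emph{passes} the test if $P\mid R\models\A$. A test \emph{separates} two processes if exactly one of them passes it.
\end{definition}

We want a formula that says ``the current process passes the same tests as $P$''. It will add an observer $R$ and evaluate $\A$. It will then remove the current process, put $P$ in its place, and evaluate $\A$ again with the same $R$. Two things are missing. The formula must tell $R$ from the current process, and it cannot add $P$ without a characteristic formula for $P$. We solve both problems by inserting inert threads.

Fix a name $s$ and let $\pi=\open s.\nil$. A process $Z$ is \emph{$s$-padded} if $s$ occurs in it only in subterms $\pi$. We write $Z^-$ for the result of deleting these subterms. For a formula $\A$ without $s$, define $\A^s$ by
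\begin{align*}
\nil^s&=\F_\pi^\omega, & (\forall x.\A)^s&=\forall x.(x=s\vee\A^s),\\
(\eta[\A])^s&=\eta[\A^s]\mid\F_\pi^\omega, & (\A\triangleright\B)^s&=(\neg\occ s\wedge\A)\triangleright\B^s,
\end{align*}
and homomorphically on the other connectives.

\begin{lemma}\label{l:pad}
If $Z$ is $s$-padded and $\A$ is closed and does not contain $s$, then $Z\models\A^s$ iff $Z^-\models\A$.
\end{lemma}

\begin{proof}
By induction on $\A$. No ambient $s$ can appear, so $\pi$ never takes part in a reduction. Deleting $\pi$ therefore maps the reducts, the splittings and the locations of $Z$ onto those of $Z^-$. Also, $Z^-$ is $\nil$, or an ambient, exactly when $Z$ is so apart from components $\pi$. This settles all cases except $\forall$ and $\triangleright$. There the translation omits the name $s$, and the observers that contain $s$. Nothing is lost: as $s$ occurs neither in $Z^-$ nor in the formula, it can be exchanged with a fresh name.
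\end{proof}

For a term $P$ without $s$, let $\widetilde P$ be obtained by adding $\pi$ in parallel to the continuation of every guard. Thus $\widetilde P$ is $s$-padded and $\widetilde P^-\equiv P$.

\begin{lemma}\label{l:stamp}
For every process $P$, the process $\widetilde P$ has a characteristic formula.
\end{lemma}

\begin{proof}
By induction on the guard depth of $P$. Let $G$ be a guarded thread of $\widetilde P$. Its body is $X=\pi\mid\widetilde Y$, where $Y$ has smaller guard depth than $P$, so $X$ has a characteristic formula.

Count the unguarded occurrences of $\pi$ along a reduction sequence from $E(X)$. None is ever consumed, and no replicated subterm contains one unguarded. Each step consumes one guard, and so uncovers exactly one more. The count is thus finite and strictly increasing. It is invariant under $\simeq$ by Theorem~\ref{t:known}(2). Hence $\Loop(G)$ consists of $X$ alone, up to $\equiv$. We conclude by Corollary~\ref{c:finloop} and Lemma~\ref{l:comp}.
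\end{proof}

\begin{theorem}[Existence of characteristic formulas]\label{t:tests}
A process $P$ has a characteristic formula if and only if there is $d$ such that every $Q\not\simeq P$ is separated from $P$ by a test of size at most $d$.
\end{theorem}

\begin{proof}
If $\F_P$ exists, use the test $(\nil,\F_P)$.

Conversely, let $d$ be given. Write $P\equiv M\mid P_0$, where $M$ collects the components that are messages. There are finitely many formulas $\A(\vec x)$ without names such that every closed formula of size at most $d$ is an instance of one of them. Choose a fresh name $s$, and then a name $s'$ that occurs neither in $P$ nor in the formulas $\A^s$. Build $\widetilde{P_0}$ using $s'$. Define
\begin{align*}
\fm{Plain}&=\neg\occ s\wedge\neg\occ s'\wedge(\neg\fm{Msg})^\omega,\\
\fm{Marked}&=\neg\occ s'\wedge(\fm{Msg}\vee\occ s)^\omega,\\
\Phi_\A&=\fm{Marked}\triangleright\Big(\A^s\leftrightarrow\big(\fm{Plain}\mid\big(\fm{Marked}\wedge(\F_{\widetilde{P_0}}\triangleright(\A^s)^{s'})\big)\big)\Big).
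\end{align*}
Let $\Phi$ be the conjunction of the formulas $\Phi_\A$, with $\vec x$ universally quantified over the names other than $s$ and $s'$. We claim that $\F_M\mid(\fm{Plain}\wedge\Phi)$ is characteristic for $P$.

Let $Q_0$ satisfy $\fm{Plain}$ and $R$ satisfy $\fm{Marked}$. No single process can be a component of both a plain and a marked process. So $Q_0\mid R$ splits into a plain and a marked part in only one way. By Lemma~\ref{l:pad} for $s'$, we have $\widetilde{P_0}\mid R\models(\A^s)^{s'}$ iff $P_0\mid R\models\A^s$. Hence a closed instance of $\Phi_\A$ holds of $Q_0$ iff
\begin{equation}\label{e:same}
Q_0\mid R\models\A^s\iff P_0\mid R\models\A^s\qquad\text{for all }R\models\fm{Marked}.
\end{equation}
In particular $P_0\models\fm{Plain}\wedge\Phi$, so $P$ satisfies our formula.

Now let $Q_0\models\fm{Plain}\wedge\Phi$, and let $(R_0,\A)$ be a test of size at most $d$. Since $s$ and $s'$ occur in neither $P_0$ nor $Q_0$, we may rename them in the test and assume that they do not occur in it. In each component of $R_0$ that is not a message, add $\pi$ to the content or the continuation. The result $R$ is marked and $s$-padded, and $R^-\equiv R_0$. By \eqref{e:same} and Lemma~\ref{l:pad}, the test does not separate $Q_0$ from $P_0$. As $R_0$ is arbitrary, no test of size at most $d$ separates $M\mid Q_0$ from $M\mid P_0$. Therefore $M\mid Q_0\simeq P$.
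\end{proof}

\section{The subcalculus $\LB$}\label{s:lb}

\begin{definition}
A set of processes is \emph{shallow} if its members have bounded depth. It is \emph{narrow} if there is an integer $K$ such that, in every location of every member, each input and each non-finite prefix has multiplicity at most $K$ or infinite multiplicity.

The classes $\LN$ and $\LB$ are defined by induction on guard depth. A process is in $\LN$ (\emph{loop-narrow}) if, for each of its guarded threads $G$, the set $\Loop(G)$ is narrow and contained in $\LN$. It is in $\LB$ (\emph{loop-bounded}) if each such $\Loop(G)$ is narrow, shallow and contained in $\LB$.
\end{definition}

There is no restriction on the number of ambients, messages or finite prefixes in a location. There is none at all on derivatives outside the loop.

Recall that $P\in\IF$ if the body of every closed instance of a guarded subterm of $P$ has finitely many derivatives up to $\simeq$. A set that is finite up to $\simeq$ is narrow and shallow by Theorem~\ref{t:known}(2). By induction on guard depth, $\IF\subseteq\LB\subseteq\LN$. The first inclusion is strict. The process $\ina n.\rep(n[\nil]\mid\open n.a[\nil])$, given in \cite{HLS06} as an example outside $\IF$, has a loop with one element. The process displayed in the introduction is in $\LB$ and has an infinite loop.

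To apply Theorem~\ref{t:tests}, we need a test that recognises whether a given process $X$ has been reached. Its observer will send tags to every location of $X$. A fixed formula will then check that the process agrees with the tags.

\subsection{Formulas for counting}

\begin{lemma}\label{l:count}
Let $S$ be a message or a finite prefix, and let $t,r$ be fresh. There are a process $T$, a formula $\fm{Pass}$ and a function $j:\mathbb N\to\mathbb N$ such that, for all $k,l\in\mathbb N$,
\[
S^l\mid t[L\mid\open r.T^{j(k)}]\models\fm{Pass}\quad\text{iff}\quad l\ge k .
\]
Here $L$ is any process built only from ambients with further fresh names.
\end{lemma}

\begin{proof}
With $s,h$ fresh, choose a \emph{trigger} $T$ and a context $C$ as follows.
\[
\begin{array}{c|cccc}
S&\msg a&\open a.Y&\ina a.Y&\out a.Y\\\hline
T&(x)s[\nil]&a[s[\nil]]&\out a.s[\nil]&\ina a.s[\nil]\\
C(\cdot)&h[\cdot]&h[\cdot]&h[\cdot]\mid a[\nil]&a[h[\cdot]]
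\end{array}
\]
Say that $k$ \emph{absorbs} $i$ if $C(S^k\mid T^i)\Red C(Z\mid s[\nil]^i)$ for some $Z$ without $s$. Every $k$ absorbs $0$.

Each trigger that is consumed uses up a message or a capability coming from $S^k$. This is clear in the first two columns. In the last two, the trigger undoes a move of $h$, and that move was made by a capability from $S^k$. As $S$ is finite, $k$ absorbs a largest number $j(k)$.

If $k$ absorbs $i$, then so does every $l\ge k$, by leaving the extra copies idle. Moreover $k+1$ absorbs $i+1$: one copy of $S$ first consumes one trigger, which restores the context $C$, and its continuation then stays idle. So $j$ is strictly increasing, and $l$ absorbs $j(k)$ iff $l\ge k$. Put
\[
\fm{Pass}=\F_{\open t.r[\nil]}\triangleright\langle C,C\rangle\big((s[\nil])^\omega\mid\neg\occ s\big).
\]
The added thread releases the triggers and the inert process $L$ in two steps. These steps are independent of the steps of $S^l$, so they may be performed first. Hence $\fm{Pass}$ holds iff $l$ absorbs $j(k)$.
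\end{proof}

\subsection{Formulas for shapes}

In this subsection we fix a guarded thread $G$ with body $P$. We assume that $\Loop(G)$ is narrow, with bound $K$, and that all guarded threads of its members have characteristic formulas. We work in $\ALs$. Let $N$ consist of $w$ and the names of $P$.

Let $\Sigma$ be the set of single processes that occur in a location of a member of $\Loop(G)$, either as a thread or with exponent $\infty$. Write $P$ so that replication is applied to single terms only. A reduction never creates a guarded or replicated subterm; it only copies such subterms and substitutes names of $N$ in them. So each element of $\Sigma$ is an instance over $N$ of a subterm of $P$, and $\Sigma$ is finite up to $\equiv$.

Choose representatives $S_1,\dots,S_p$ of the equivalence classes in $\Sigma$, taking a message or a finite prefix whenever the class contains one. Let $S_1,\dots,S_q$ be those of this kind. A \emph{base} is a product $\prod_{i\le p}S_i^{e_i}$ with $e_i\in\{0,\dots,K,\infty\}$. There are finitely many bases. By Lemma~\ref{l:comp} they have characteristic formulas, and so does $P$.

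A \emph{description} $\Delta$ is a finite rooted tree in which each node $v$ carries a name $n_v\in N$, a base $B_v$, and integers $k_{v,1},\dots,k_{v,q}\ge0$. Put
\[
\sem v=B_v\mid\prod_{i\le q}S_i^{k_{v,i}}\mid\prod_{u\text{ child of }v}n_u[\sem u],
\]
and let $\sem\Delta$ be the value at the root. With $t$ fresh, and $B$ ranging over bases, define
\begin{align*}
\fm{Fin}_i&=\F_{S_i}^\omega\wedge\neg\F_{\rep S_i},\\
\fm{Loc}&=\Big(\bigvee_B\F_B\Big)\mid\fm{Fin}_1\mid\dots\mid\fm{Fin}_q\mid\Big(\Big(\bigvee_{n\in N}n[\top]\Big)^\omega\wedge\big(\top\blacktriangleright\Diamond(\occ t)^\omega\big)\Big),\\
\fm{Shape}&=\neg\occ t\wedge\neg\,\sw\neg\fm{Loc}.
\end{align*}

\begin{lemma}\label{l:shape}
Every member of $\Loop(G)$ satisfies $\fm{Shape}$. Every model of $\fm{Shape}$ is equivalent to $\sem\Delta$ for some description $\Delta$.
\end{lemma}

\begin{proof}
On processes without $t$, the last factor of $\fm{Loc}$ describes the compositions of finitely many ambients with names in $N$. Indeed, finitely many ambients can each be entered by some $t[\ina n.\nil]$. A replicated ambient, on the other hand, always leaves a component without $t$.

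Consider a location of a member of the loop. Put in the base the classes of infinite multiplicity, and the threads not equivalent to one of $S_1,\dots,S_q$. This is possible by narrowness. What remains is finitely many ambients and finitely many threads equivalent to $S_1,\dots,S_q$. So the location satisfies $\fm{Loc}$. The second claim follows by induction on depth.
\end{proof}

We now define the observers. Let $T_i,\fm{Pass}_i,j_i$ be given by Lemma~\ref{l:count} for $S_i$, $i\le q$. Fix fresh names $\kappa_{n,B}$, $\lambda_i$ and $\mu_i$. Given $\Delta$, choose a further fresh name $z_v$ for each node. Let $y_v$ be $z_u$ if $u$ is the parent of $v$, and one more fresh name if $v$ is the root. Let $n_1,\dots,n_m$ be the names on the path from the root, excluded, to $v$, included. The $2q+1$ \emph{tags} of $v$ are the processes
\[
t\big[\ina n_1.\cdots.\ina n_m.(\kappa[y_v[z_v[\nil]]]\mid Y)\big],
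\]
where $(\kappa,Y)$ is one of
\[
(\kappa_{n_v,B_v},\nil),\qquad
(\lambda_i,\open r.T_i^{j_i(k_{v,i})}),\qquad
(\mu_i,\open r.T_i^{j_i(k_{v,i}+1)}).
\]
The first is the \emph{main} tag of $v$. Let $W_\Delta$ be the parallel composition of all tags. The following formulas do not depend on $\Delta$:
\begin{align*}
\fm{Tag}_\kappa(y,z)={}&t[\kappa[y[z[\nil]]]\mid\top],\\
\fm{Count}_i(y,z)={}&\big(\fm{Fin}_i\mid\fm{Tag}_{\lambda_i}(y,z)\mid\fm{Tag}_{\mu_i}(y,z)\big)\\
&\wedge\big(\fm{Pass}_i\mid\fm{Tag}_{\mu_i}(y,z)\big)\wedge\big(\neg\fm{Pass}_i\mid\fm{Tag}_{\lambda_i}(y,z)\big),\\
\fm{Node}(y,z)={}&\Big(\bigvee_{n,B}(\fm{Tag}_{\kappa_{n,B}}(y,z)\mid\F_B)\Big)\mid\fm{Count}_1(y,z)\mid\dots\mid\fm{Count}_q(y,z)\\
&\mid\Big(\exists z'.\bigvee_{n,B}n[\fm{Tag}_{\kappa_{n,B}}(z,z')\mid\top]\Big)^\omega,\\
\fm{Valid}={}&(t[\top]\mid\top)\wedge\neg\,\sw\big((t[\top]\mid\top)\wedge\neg\exists y.\exists z.\fm{Node}(y,z)\big).
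\end{align*}

\begin{lemma}\label{l:valid}\mbox{}
\begin{enumerate}
\item $\sem\Delta\mid W_\Delta\models\Diamond\fm{Valid}$.
\item If $G\mid W_\Delta\models\langle D,E\rangle\fm{Valid}$, then $G$ yields $\sem\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the two tags $\lambda_i,\mu_i$ of a node $v$, with their paths consumed, together with $S_i^l$. By Lemma~\ref{l:count}, this process satisfies $\fm{Count}_i(y_v,z_v)$ iff $l\ge k_{v,i}$ and not $l\ge k_{v,i}+1$, that is, iff $l=k_{v,i}$. For (1), it is thus enough to move each tag to the location of its node and make no other step.

For (2), let $D(G\mid W_\Delta)\Red E(Z)$ with $Z\models\fm{Valid}$. Since $t$ and $r$ are fresh, a tag is never opened or entered, and nothing leaves it. Each step either moves a tag along its path or does not involve the tags. So every tag occurs exactly once in $Z$. Moreover $D(G)\Red E(Z')$, where $Z'$ is $Z$ with the tags deleted. We show that $Z'\simeq\sem\Delta$.

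Call a location of $Z$ \emph{tagged} if it has a tag as a component. The outermost location is tagged, and every tagged location satisfies some $\fm{Node}(y,z)$. This formula accounts for all components of the location. They are:
\begin{itemize}
\item the $2q+1$ tags of one node $v$;
\item a process equivalent to $B_v\mid\prod_iS_i^{k_{v,i}}$, in which $t$ does not occur;
\item ambients $n_u[\cdots]$ that contain the main tag of a child $u$ of $v$.
\end{itemize}
Hence tagged locations correspond bijectively to nodes. Every tagged location other than the outermost one lies directly in a tagged location, and its node is a child of the node of the latter. The root of $\Delta$ is not a child, so it corresponds to the outermost location. The bijection is therefore an isomorphism of trees that respects all labels, and $Z'\simeq\sem\Delta$.
\end{proof}

\subsection{Characteristic formulas}

\begin{theorem}[Characteristic formulas for $\LB$ and $\LN$]\label{t:main}
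Every process in $\LB$ has a characteristic formula in AL. Every process in $\LN$ has one in $\ALs$.
\end{theorem}

\begin{proof}
We start with $\LN$, and argue by induction on guard depth. By Lemma~\ref{l:comp} it suffices to treat a guarded thread $G$. By the induction hypothesis, the assumptions of the previous subsection hold. Let $\Theta$ be given by Lemma~\ref{l:theta} for $\mathcal S=\fm{Shape}$.

Let $Q\not\simeq G$. If $Q\not\models\Theta$, the test $(\nil,\Theta)$ separates $Q$ from $G$. Otherwise, since equivalent processes pass the same tests, we may assume that $Q$ is a thread as in Lemma~\ref{l:theta}. Its body $X$ is equivalent to some $\sem\Delta$ by Lemma~\ref{l:shape}, and $G$ does not yield $X$. Consider the test
\[
(W_\Delta,\langle D,E\rangle\fm{Valid}).
\]
We have $D(Q\mid W_\Delta)\red E(X\mid W_\Delta)$, so $Q$ passes it by Lemma~\ref{l:valid}(1). By Lemma~\ref{l:valid}(2), $G$ does not. Only two formulas occur in these tests, so Theorem~\ref{t:tests} applies.

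For $\LB$ we run the same induction in AL. Enlarge $K$ so that it also bounds the depth of the members of $\Loop(G)$. Define
\begin{align*}
\delta_0&=\neg(\exists x.x[\top]\mid\top),&\delta_{h+1}&=\neg(\exists x.x[\neg\delta_h]\mid\top),\\
\mathsf{some}_0\A&=\A,&\mathsf{some}_{h+1}\A&=\A\vee(\exists x.x[\mathsf{some}_h\A]\mid\top).
\end{align*}
The formula $\delta_h$ says that the depth is at most $h$, and on its models $\mathsf{some}_h$ agrees with $\mathsf{some}$. Replace $\fm{Shape}$ by $\delta_K\wedge\fm{Shape}$, replace $\fm{Valid}$ by $\delta_{K+4}\wedge\fm{Valid}$, and use $\mathsf{some}_{K+4}$ in both. Now $\sem\Delta$ has depth at most $K$, and the tags add at most $4$. The argument is otherwise unchanged.
\end{proof}

The theorem has a purely syntactic consequence.

\begin{corollary}\label{c:syn}
Suppose that no input and no replication occurs under a replication in $P$. Then $P$ has a characteristic formula in $\ALs$. If in addition $P$ contains no $\mathsf{in}$ capability, it has one in AL.
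\end{corollary}

\begin{proof}
The hypotheses pass to bodies and to derivatives. Unfolding a replication copies no input and no non-finite prefix. The number of these subterms therefore never grows, and all loops are narrow. Without $\mathsf{in}$, the nesting of ambients in the syntax tree never grows either, so all loops are shallow.
\end{proof}

\section{Processes without characteristic formulas}\label{s:neg}

All our examples follow one scheme.

\begin{lemma}\label{l:scheme}
Suppose that for every $d$ there are $X$ and $X'$ such that $P\Red X\Red P$, no reduct of $P$ is equivalent to $X'$, and $\open n.X$ and $\open n.X'$ agree on the formulas of size at most $d$. Then $\open n.P$ has no characteristic formula.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:known}(3), $\open n.X\simeq\open n.P\not\simeq\open n.X'$. So no formula of size at most $d$ is characteristic for $\open n.P$.
\end{proof}

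In this section a \emph{context} has one hole, which is not under a replication or an input. It may be under a prefix.

\subsection{Threads that cannot be counted}

Lemma~\ref{l:count} does not extend to the following input and non-finite prefix:
\[
G_1=(x)\msg x,\qquad G_2=\open a.V,\quad\text{where }V=\rep\open a.\nil\mid\rep a[\nil].
\]

\begin{lemma}\label{l:uncount}
Let $G$ be $G_1$ or $G_2$, let $C$ be a context, and let $k,l\ge2^d$ be integers. Then $C(G^k)$ and $C(G^l)$ agree on the $\ALs$ formulas of size at most $d$.
\end{lemma}

\begin{proof}
Let $\mathcal R_d$ consist of $\equiv$ and of all such pairs, up to $\equiv$. We check the hypotheses of Lemma~\ref{l:game} for $k,l\ge2^{d+1}$. Clauses (a) and (b) and the clause on locations are immediate.

For (c), if the hole is not at top level, the component containing it goes to one side, and we split both processes alike. Otherwise we split $C$ alike, and must match $k=k_1+k_2$ by $l=l_1+l_2$. If some $k_i<2^d$, take $l_i=k_i$; the other two numbers are then at least $2^d$. If not, take $l_1=2^d$.

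For (d), consider a reduction sequence from $C(G^k)$, and follow the $k$ copies in the hole. Those not yet consumed always remain side by side. A step that consumes none of them only changes the context, and can be copied in the other process. Let $k'$ copies remain at the end. If $k'=k$ we are done. Otherwise we show how to reach the same final context with $l'=\min(k',l-1)$ copies. This suffices, since either $l'=k'$ or both are at least $2^d$.

For $G_1$, a copy is consumed by a step $\msg b\mid G_1\red\msg b$, which leaves the context unchanged. At the first such step we consume $l-l'$ copies, and we skip the later ones.

For $G_2$, we copy the first step that consumes a copy. From then on $V$ is next to the hole, and it stays there because it is replicated. Using $G_2\mid V\red V$, we at once reduce the number of copies to $l'$. Any later step $G_2\mid a[Y]\mid V\red Y\mid V$ is matched by $a[Y]\mid V\red Y\mid V$.
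\end{proof}

For $i=1,2$ define
\[
B_i=\rep e[\nil]\mid\rep\open e.(G_i\mid G_i),\qquad
P_i=\rep c[B_i]\mid\rep\open c.\nil\mid B_i\mid\rep G_i .
\]
Inside an ambient $c$, copies of $G_i$ are produced two at a time. Opening $c$ returns its content to the top level, where it is absorbed.

\subsection{Threads that cannot be reached}

The third example hides one of the processes
\[
U_0=\open g.\nil\mid\open g.\nil,\qquad U_1=\open g.\open g.\nil
\]
at the bottom of a tower. Both become $\open g.\nil$ when one capability is used. We arrange that opening two layers of the tower releases agents that can turn either into the other. Let
\begin{gather*}
\mathrm{Ag}(Y)=v\big[\ina b.\out b.(\rep\ina a.\nil\mid g[\out v.\nil\mid Y])\big],\\
M_0=\rep v[\rep\ina a.\nil],\qquad
M_1=\rep\mathrm{Ag}(\nil)\mid\rep\mathrm{Ag}(U_0)\mid\rep\mathrm{Ag}(U_1),\qquad
M_2=\rep b[\nil],
\end{gather*}
and $M_{i+2}=M_i$ for $i\ge1$. A \emph{tower of order $k$} is a context
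\[
T(\cdot)=a[M_k\mid W_k\mid a[\cdots a[M_0\mid W_0\mid\cdot\,]\cdots]]
\]
in which all components of the processes $W_i$ are ambients. The $k+1$ displayed ambients $a$ are its \emph{layers}.

\begin{lemma}\label{l:tower}
If $C$ is a context and $T$ is a tower of order at least $d+1$, then $C(T(U_0))$ and $C(T(U_1))$ agree on the AL formulas of size at most $d$.
\end{lemma}

\begin{proof}
Let $\mathcal R_d$ consist of $\equiv$ and of all such pairs, in both orders and up to $\equiv$. Let $T$ have order $k\ge d+2$. Clause (a) of Lemma~\ref{l:game} is clear. Clause (b) removes at most one layer. Clause (c) holds because the tower lies within one component.

For (d), note that the only threads directly in a layer are those of $U_i$. So no layer moves by itself, and only the outermost layer can be opened. A step of $C(T(U_i))$ is therefore of one of three kinds.
\begin{enumerate}
\item It changes only $C$ and the processes $W_j$. It can be copied, and the result is again a tower of the same order.
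\item It uses a capability of $U_i$ to open an ambient $g$ in $W_0$. The other process can do the same, and the two become congruent.
\item It opens the outermost layer. It can be copied, and the order drops by one.
\end{enumerate}
We copy the steps. If a step of the second kind occurs, or at most one step of the third kind occurs, we end in $\mathcal R_d$.

Otherwise, stop just after the second step of the third kind. The replicated processes $M_k$ and $M_{k-1}$, that is $M_1$ and $M_2$, are now both next to the remaining tower, under no guard. An agent $\mathrm{Ag}(Y)$ can thus enter and leave a copy of $b[\nil]$, descend to the innermost layer, and emit $g[Y]$ there. What is left of the agent is absorbed by $M_0$, and $b[\nil]$ is absorbed by $M_2$.

In the answering process, which contains $U_{1-i}$, send $\mathrm{Ag}(\nil)$ and open its ambient $g$. This leaves $\open g.\nil$ in the hole. Then send $\mathrm{Ag}(U_i)$ and open its ambient $g$. This leaves $U_i$. The two processes are now congruent, and the remaining steps can be copied.
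\end{proof}

With $L_i=a[\ina a.\nil\mid M_i]$, define
\begin{align*}
B_3&=a[\ina a.\nil\mid M_0\mid U_0]\mid\rep L_1\mid\rep L_2,\\
P_3&=\rep c[B_3]\mid\rep\open c.\nil\mid\rep\open a.\nil\mid\rep\open g.\nil\mid\rep\ina a.\nil\mid M_0\mid M_1\mid M_2\mid\rep L_1\mid\rep L_2 .
\end{align*}

\begin{theorem}[Non-existence of characteristic formulas]\label{t:neg}
Let $H_i=\open n.P_i$. The processes $P_1,P_2,P_3$ are in $\IF$, and the following hold.
\begin{enumerate}
\item $H_1$ has no characteristic formula in AL or in $\ALs$. Its loop is shallow, and all threads in it are finite.
\item $H_2$ has no characteristic formula in AL or in $\ALs$. Its loop is shallow and contains no input.
\item $H_3$ has no characteristic formula in AL. It belongs to $\LN$, and so has one in $\ALs$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the guarded subterms of the $P_i$. Those that are finite have bodies with finitely many derivatives. For the others, the only derivative of the body is the body itself. So $P_i\in\IF$.

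For $i=1,2$, let $X_k=P_i\mid c[B_i\mid G_i^k]$. Then $P_i\Red X_{2k}\red P_i$. No copy of $G_i$ is ever consumed in a reduct of $P_i$, since no message and no ambient $a$ is ever uncovered. Every ambient $c$ in a reduct therefore contains $B_i$ and an even number of copies of $G_i$. By Theorem~\ref{t:known}(2), no reduct is equivalent to $X_{2k+1}$. Lemmas~\ref{l:uncount} and~\ref{l:scheme} now apply. All reducts have depth at most $2$, and the other claims in (1) and (2) are read off the syntax.

For (3), let $T_k$ be the tower of order $k$ with all $W_j=\nil$, and put
\[
Y_{k,j}=a[\ina a.\nil\mid M_{k+1}\mid T_k(U_j)]\mid\rep L_1\mid\rep L_2 .
\]
We have $B_3\Red Y_{k,0}$: the ambient holding $U_0$ enters a copy of $L_1$, which enters a copy of $L_2$, and so on. Opening $c$ and then all these ambients $a$ releases only components that $P_3$ absorbs. Hence $P_3\Red P_3\mid c[Y_{k,0}]\Red P_3$.

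We claim that in the reducts of $B_3$, the only steps are those in which an ambient $a$ enters another one. Such steps keep the ambients $v$ and $b$ in different locations. So no agent starts, no ambient $g$ is uncovered, and nothing is opened. This proves the claim. It follows that $U_1$ is never a thread of such a reduct, and neither is any thread equivalent to it, as $U_1\not\simeq\open g.\nil$.

In a reduct of $P_3$, nothing enters or leaves an ambient $c$, and $c$ does not move. Its content is thus a reduct of $B_3$. Hence no reduct of $P_3$ is equivalent to $P_3\mid c[Y_{k,1}]$. Lemmas~\ref{l:tower} and~\ref{l:scheme} show that $H_3$ has no characteristic formula in AL.

Finally, the reducts of $P_3$ are in $\IF$ and contain no input. Their non-finite prefixes lie directly in ambients $v$, at most one in each, and these ambients are never opened. So $\Loop(H_3)$ is narrow and $H_3\in\LN$.
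\end{proof}

\subsection{Undecidability}

Theorems~\ref{t:main} and~\ref{t:neg} leave open whether some decidable class captures exactly the processes with a characteristic formula. None does.

\begin{theorem}\label{t:undec}
For AL and for $\ALs$, the set of processes that have a characteristic formula is $\Sigma^0_2$-hard. This holds already for processes without nested replication.
\end{theorem}

\begin{proof}
Deciding whether a recursively enumerable set $I\subseteq\mathbb N$ is finite is $\Sigma^0_2$-complete \cite{Soa87}. From an index of $I$, build a nondeterministic counter machine with increments, decrements, zero tests, and an extra instruction \emph{emit}. It starts in a state $q_0$ with empty counters, and no instruction leads to $q_0$. It guesses $j$, executes \emph{emit} $j$ times, and runs a semi-decision procedure for $j\in I$. On success it empties its counters and enters a state $q_f$, which no instruction leaves.

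Use a name for each state and each counter, and further names $c,p,u,z$. Let $J_k(q)=\open p.\nil\mid q[\out k.\nil]$. An instruction from $q$ to $q'$ is translated as follows:
\[
\begin{array}{ll}
\text{increment }k&\rep\open q.p[\ina k.(u[\nil]\mid J_k(q'))]\\
\text{decrement }k&\rep\open q.p[\ina k.\open u.J_k(q')]\\
\text{test }k=0&\rep\open q.p[\ina k.z[\out k.(k[\open p.\nil]\mid q'[\nil])]]\\
\text{emit}&\rep\open q.p[\ina c.(G_1\mid G_1\mid J_c(q'))].
\end{array}
\]
Let $P$ be the parallel composition of these translations with
\begin{gather*}
q_0[\nil]\mid c[\open p.\nil]\mid\prod_k\big(k[\open p.\nil]\mid\rep k[\nil]\big)\mid\rep\open z.\nil\mid\rep G_1\\
{}\mid\rep\open q_f.\open c.p\big[c[\open p.\nil]\mid q_0[\nil]\big].
\end{gather*}
The current state $q$ is represented by $q[\nil]$, and a counter $k$ with value $m$ by $k[\open p.\nil\mid u[\nil]^m]$. Instructions are executed one at a time, and there are no messages, so $G_1$ is never consumed. A zero test abandons the current ambient $k$ and creates a new one. The abandoned ambient is absorbed by $\rep k[\nil]$ exactly when it is empty.

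A reduction sequence can depart from a run of the machine in three ways only:
\begin{itemize}
\item an ambient $p$ enters an ambient $k$ that has no thread $\open p.\nil$;
\item a decrement finds no ambient $u$;
\item a zero test abandons a non-empty counter.
\end{itemize}
Each leaves forever a non-empty ambient $k$ without the thread $\open p.\nil$. No component of $P$ is equivalent to such an ambient, so these sequences never return to the class of $P$.

A faithful run that reaches $q_f$ has $2j$ copies of $G_1$ in $c$, for some $j\in I$, and every $j\in I$ arises. The last replicated thread of $P$ then opens $c$ and restores $P$. This is the only way to produce $q_0[\nil]$. Hence the members of $\Loop(\open n.P)$ are $P$ and the stages of these successful runs. They have bounded depth, and all their threads are finite.

If $I$ is finite, the finite multiplicities of $G_1$ in this loop are bounded. So $\open n.P\in\LB$, and it has a characteristic formula in AL by Theorem~\ref{t:main}.

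If $I$ is infinite, let $X$ be the stage at $q_f$ of a successful run with $2j\ge2^d$. Let $X'$ be $X$ with one more copy of $G_1$ in $c$. In every reduct of $P$ the multiplicity of $G_1$ in $c$ is even, so no reduct is equivalent to $X'$. By Lemmas~\ref{l:uncount} and~\ref{l:scheme}, $\open n.P$ has no characteristic formula in $\ALs$, and hence none in AL.
\end{proof}

The processes in this proof also show that the hypothesis on inputs cannot be removed from the first claim of Corollary~\ref{c:syn}. The process $H_2$ shows the same for the hypothesis on replications.

\end{document}
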